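\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fW}{\mathfrak W}
\newcommand{\sT}{\mathsf T}
\newcommand{\bj}{\mathbf j}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Failure of the $p$-adic Riemann hypothesis for a family of toric exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Wan, the unit root $L$-functions of a family of exponential sums are $p$-adic meromorphic. Such a function is said to satisfy the $p$-adic Riemann hypothesis if all its zeros and poles lie in one finite extension of $\QQ_p$. We show that this can fail. For every prime $p\ge 41$ we construct a one-parameter family of nondegenerate toric sums with a rank one unit root $L$-function whose zeros generate a field of infinite residue degree and infinite ramification index. The same holds for the poles. The zeros and poles in question lie very close to trivial zeros, and we locate them by means of Toeplitz determinants and Chebyshev polynomials.
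\end{abstract}

\section{Introduction}

Let $X$ be a variety over $\FF_p$, and let $G(x,t)$ be a Laurent polynomial in $x_1,\ldots,x_n$ whose coefficients are regular functions of $t\in X$. Fix a nontrivial additive character $\psi$ of $\FF_p$. For a closed point $\lambda$ of $X$, the $L$-function of the toric exponential sums of $G(x,\lambda)$ has exactly one reciprocal zero or pole $\pi_0(\lambda)$ which is a $p$-adic unit. The unit root $L$-functions of the family are the Euler products
\[
L_{\rm unit}(k,G,T):=\prod_{\lambda\in|X|}\bigl(1-\pi_0(\lambda)^kT^{\deg\lambda}\bigr)^{-1},\qquad k\in\ZZ .
\]
They are the $L$-functions of rank one $p$-adic representations coming from geometry.

Dwork \cite{Dw73} conjectured that such functions are $p$-adic meromorphic, and Wan \cite{W99,W00a,W00b} proved this by writing them as limits of products of symmetric and exterior power $L$-functions. For toric families, Haessig and Sperber bounded the degrees of the latter and the $p$-divisibility of the zeros and poles of both \cite{HS14}. Later they found a formula for the unit root of the unit root $L$-function \cite{HS17}. Liu and Wan \cite{LW} showed that geometric unit root $L$-functions need not be rational.

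After meromorphic continuation, the basic problem is a Riemann hypothesis; see the surveys \cite{W01,W07}. The classical hypothesis says that the zeros, in a suitable coordinate, lie in the local field $\mathbb R$. Its non-archimedean analogue, put forward by Goss \cite{Go} in characteristic $p$ and by Wan and Haessig \cite{WH} for zeta functions of cycles, is the following property.
\begin{quote}
{\bf $p$-adic Riemann hypothesis.} The zeros and poles generate a finite extension of $\QQ_p$.
\end{quote}
Haessig \cite{H17} conjectured it for the infinite symmetric power $L$-functions of the Kloosterman family, and hence for the unit root $L$-functions of that family. For the same family, Wan \cite[Conjecture 1.3]{W99} conjectured that the slopes of the zeros and poles have uniformly bounded denominators. To our knowledge, no $L$-function of a geometric $p$-adic representation was known to violate the hypothesis.

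In this paper we give one. Let $g,v_1,\ldots,v_n\in\FF_p[t]$, and put
\begin{equation}\label{E:family}
G(x,t):=\sum_{l=1}^n\Bigl(x_l+\frac{v_l(t)}{x_l}\Bigr)-g(t),\qquad X:=\mathbb A^1\setminus\{v_1\cdots v_n=0\}.
\end{equation}
Every fibre is nondegenerate with respect to its Newton polyhedron. Let $\rho_l(\lambda)$ be the unit root of the Kloosterman sum with parameter $v_l(\lambda)$ over $\FF_p(\lambda)$. It is a $1$-unit in $\ZZ_p[\zeta_p]$. With $\chi(\lambda):=\psi(\mathrm{Tr}\,g(\lambda))$ we have $\pi_0=\chi^{-1}\rho_1\cdots\rho_n$.

\begin{theorem}\label{T:main}
Let $p\ge41$ and $n=3$. There exist $g,v_1,v_2,v_3\in\FF_p[t]$ such that the field generated over $\QQ_p(\zeta_p)$ by the zeros of $L_{\rm unit}(-1,G,T)$
\begin{enumerate}
\item[(a)] contains the maximal unramified extension of $\QQ_p$, and
\item[(b)] has infinite ramification index over $\QQ_p$.
\end{enumerate}
Both statements also hold for the field generated by the poles.
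\end{theorem}

So the hypothesis cannot be rescued by asking only for bounded ramification, or only for bounded residue degree. The exponent $-1$ has a direct meaning: $L_{\rm unit}(-1,G,p^3T)$ is the Euler product formed with the roots of highest slope in the family $-G$.

The zeros and poles responsible can be written down. Fix $\pi$ with $\pi^{p-1}=-p$ and $\psi(1)\equiv1+\pi \bmod \pi^2$. Let $U_m\in\FF_p[z]$ be the shifted Chebyshev polynomial defined by
\[
U_m(1+\zeta+\zeta^{-1})=\frac{\zeta^{m+1}-\zeta^{-m-1}}{\zeta-\zeta^{-1}} .
\]

\begin{theorem}\label{T:explicit}
Take the family of Theorem \ref{T:main}. Let $m\ge4$, let $\nu$ be large in terms of $m$, and put $J:=p^\nu+m-1$. Consider $L_{\rm unit}(-1,G,T)$ on the punctured disc
\[
T=p^{-J}\bigl(1-\pi p^{2\nu+5}E\bigr),\qquad 0<|E|\le1 .
\]
At every zero and pole $E$ is a unit. The residues of $1/E$ at the zeros are exactly the nonzero roots of $U_mU_{m-2}$, and at the poles they are exactly the nonzero roots of $U_{m-1}$.
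\end{theorem}

These zeros and poles have integral slopes. Thus we say nothing about denominators of slopes, and we do not decide the conjectures of Wan and Haessig for the Kloosterman family itself. The number of Kloosterman factors matters: in Section \ref{S:other} we show that with a single factor and a twist $g$ of the same size, the hypothesis holds.

As in \cite{W99,H17}, we work with infinite symmetric powers. For $\kappa\in\ZZ_p^n$ set
\[
L_\kappa(T):=\prod_{\lambda\in|X|}\ \prod_{j\in\ZZ_{\ge0}^n}\Bigl(1-\chi(\lambda)\prod_l\rho_l(\lambda)^{\kappa_l-2j_l}\,(p^{|j|}T)^{\deg\lambda}\Bigr)^{-1},
\]
where $|j|=\sum j_l$. Inclusion--exclusion in $j$ gives
\begin{equation}\label{E:koszul}
L_{\rm unit}(-1,G,T)=\prod_{\varepsilon\in\{0,1\}^n}L_{-\mathbf 1-2\varepsilon}(p^{|\varepsilon|}T)^{(-1)^{|\varepsilon|}},\qquad \mathbf 1=(1,\ldots,1).
\end{equation}

The main new point is a mechanism which produces zeros of large degree. At a root $y$ of the $v_l$ the local monodromy is unipotent, with logarithm $N_y$. The cokernel of $N_y$ gives trivial zeros of $L_\kappa$, as it does for Kloosterman sums \cite{FW}. Near slope $p^\nu$ the map $N_y$ also has an \emph{approximate} cokernel, of any prescribed dimension $m$, and this gives $m$ zeros very close to a trivial one. Their displacements are governed by an $m\times m$ matrix. Its reduction is a Toeplitz matrix, which we prescribe through the choice of $g$ and the $v_l$. Section \ref{S:toeplitz} contains this linear algebra, and Section \ref{S:family} realizes it in $p$-adic cohomology.

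\section{Toeplitz determinants}\label{S:toeplitz}

{\bf Notation.} Throughout, $p\ge41$. We normalize $\ord$ by $\ord\pi=1$, and $\ord_p$ by $\ord_pp=1$. For real $c$, a congruence modulo $\pi^c$ means that the difference has $\ord\ge c$. Let $K$ be a finite extension of $\QQ_p$ containing $\pi^{1/4}$ and $\sqrt{-1}$, with ring of integers $\cO$ and maximal ideal $\fm$.

\bigskip\noindent{\bf An algebra of operators.} Let $V$ be the $K$-Banach space with orthogonal basis $[j]$, $j\in\ZZ_{\ge0}^n$, where $\ord\,[j]:=-|j|/4$. We call $|j|$ the \emph{level}, and write $V[J]$ for the span of the basis vectors of level $J$. Let $S_l$ be the shift which raises $j_l$ by one. Let $e_l$ be the shift which lowers $j_l$ by one and kills $[j]$ if $j_l=0$. Thus $e_lS_l=1$, $\ord e_l=1/4$ and $\ord S_l=-1/4$. Given $\kappa\in\ZZ_p^n$, define
\[
f_l[j]:=(j_l+1)(\kappa_l-j_l)\,S_l[j].
\]
Let $\cB$ be the closure, in the operator norm, of the span of the operators $S^aFe^{a'}$. Here $a,a'\in\ZZ^n_{\ge0}$, and $F$ is a locally constant function of $j\in\ZZ_p^n$ acting diagonally. Then $\cB$ is a Banach algebra containing the $f_l$. Each of its elements is the convergent sum of its homogeneous components for the grading by level, and these have no larger norm.

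In this section all congruences refer to matrix entries in the basis $[j]$. For operators of degree zero they agree with congruences in norm.

\bigskip\noindent{\bf The data.} In the rest of this section $n=3$. Fix disjoint subsets $Y_1$, $Y_2=\{y_2\}$, $Y_3$ of $\FF_p^*$ with $3$, $1$, $8$ elements, and a point $y_0\in Y_3$. Let $Y_0:=Y_1\cup Y_2\cup Y_3$, and write $l(y):=l$ for $y\in Y_l$. We need $a_y\in\FF_p^*$, for $y\in Y_0$, such that $a_{y_0}=1$ and
\begin{align}
&\sum_{y\in Y_3}\frac{a_y}{(y-y')(y-y'')}=0\qquad(y',y''\in Y_1\cup Y_2),\label{E:a1}\\
&\sum_{y\in Y_1}\frac{a_y}{(y-y_2)^2}=\sum_{y\in Y_1}\frac{a_y}{(y-y_0)(y-y_2)}=0,\label{E:a2}\\
&\sum_{y\in Y_l}\frac{a_y}{(y-y_0)^2}=\frac12\qquad(l=1,2).\label{E:a3}
\end{align}
For a finite set $\Sigma$ and a polynomial $F$ of degree at most $|\Sigma|-2$, the sum of $F(y)/\prod_{y'\in\Sigma\setminus y}(y-y')$ over $y\in\Sigma$ vanishes. So (\ref{E:a1}) and (\ref{E:a2}) hold if $a_y$ is proportional to
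\[
\frac{\prod_{y'\in Y_1\cup Y_2}(y-y')^2}{\prod_{y'\in Y_3\setminus y}(y-y')}\ \text{ on }Y_3,\qquad
\frac{(y-y_0)(y-y_2)^2}{\prod_{y'\in Y_1\setminus y}(y-y')}\ \text{ on }Y_1 .
\]
The same identity for $\Sigma=Y_1\cup\{y_0\}$ shows that the sum in (\ref{E:a3}) is nonzero for $l=1$. Scaling on each $Y_l$ gives the normalizations.

Put $q_1:=e_2+e_3$, $q_2:=e_1+e_3$ and $q_3:=0$. Define a $Y_0\times Y_0$ matrix $\bar b$ over $\FF_p[e_1,e_2,e_3]$ by
\begin{equation}\label{E:bbar}
\bar b_{yy}:=a_y^{-1}e_{l(y)},\qquad \bar b_{yy'}:=\frac{q_{l(y)}-q_{l(y')}}{y-y'}\quad(y\ne y').
\end{equation}
For $y\in Y_0$ put
\begin{equation}\label{E:mult}
n_{yl}:=\begin{cases}p^4& l\ne l(y),\\ p^2& y=y_0,\ l=3,\\ 1&\text{otherwise,}\end{cases}
\qquad\qquad N_y:=p^3\sum_l n_{yl}f_l .
\end{equation}
Finally let $N:=\diag(N_y)$ and $S:=\diag(S_{l(y)})$. Both map $V[J-1]^{Y_0}$ to $V[J]^{Y_0}$.

\subsection{Main theorem on the determinants}

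\begin{theorem}\label{T:toeplitz}
Let $\kappa\in\{-1,-3\}^3$. Let $b$ be a $Y_0\times Y_0$ matrix over $\cB$, homogeneous of degree $-1$, with $b\equiv\bar b \bmod\fm$. There are $m\times m$ matrices $H_m$ over $\cO/p^2$, for $m\ge1$, with the following properties.
\begin{enumerate}
\item[(a)] $\det(z-H_m)\equiv U_m(z)\bmod\fm$.
\item[(b)] Let $\nu$ be large in terms of $m$, and $J=p^\nu+m-1$. Let $b':V[J]^{Y_0}\to V[J-1]^{Y_0}$ have entries in the Tate algebra $\cO\langle E\rangle$, with $b'\equiv b\bmod p^2$. Then, up to a unit of $K\langle E\rangle$, the function $\det(b'N+p^{2\nu+5}E)$ is an element of $\cO\langle E\rangle$ congruent modulo $p^2$ to
\[
\det(1-EH_m)\ \text{ if }\kappa_3=-1,\qquad 1\ \text{ if }\kappa_3=-3 .
\]
\item[(c)] For every $\epsilon>0$ there are arbitrarily large $m$ such that each $F\in\cO\langle E\rangle$ with $F\equiv\det(1-EH_m)\bmod p^2$ has a zero with $0<\ord(E-1)<\epsilon$.
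\end{enumerate}
\end{theorem}

The proof uses two lemmas.

\begin{lemma}\label{L:T}
The matrix $\sT:=bS$ has an inverse over $\cB$, integral and of degree zero. The part of $(\sT^{-1})_{y_0y_0}$ which preserves $j_3$ is congruent to $1+e_2S_1+e_1S_2$ modulo $\fm$.
\end{lemma}

\begin{proof}
It suffices to invert $\bar bS$ by a matrix of polynomials in the $e_l$ and $S_l$, since a geometric series then inverts $\sT$. So we work modulo $\fm$. The block of $\sT$ on each $Y_l$ is $\diag(a_y^{-1})$. Let $\sT'$ be the block on $Y_1\cup Y_2$.

By the first equation in (\ref{E:a2}), the Schur complement of the $Y_1$-block in $\sT'$ is $a_{y_2}^{-1}$. Hence $\sT'$ is invertible. By (\ref{E:a1}), the Schur complement of the $Y_3$-block in $\sT$ is $\sT'$. Hence $\sT$ is invertible, and
\[
(\sT^{-1})_{y_0y_0}=1+\sum_{y,y'\in Y_1\cup Y_2}\frac{q_{l(y)}S_{l(y)}}{y-y_0}\,(\sT'^{-1})_{yy'}\,\frac{q_{l(y')}S_3}{y'-y_0}.
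\]
The matrix $\sT'^{-1}-\diag(a_y)$ has zero $(y_2,y_2)$ entry. Its rows and columns indexed by $y\in Y_1$ depend on $y$ only through the factor $a_y/(y-y_2)$. By the second equation in (\ref{E:a2}) it contributes nothing to the sum. So (\ref{E:a3}) gives
\[
(\sT^{-1})_{y_0y_0}=1+\tfrac12q_1S_1q_1S_3+\tfrac12q_2S_2q_2S_3 .
\]
In the last two terms, the monomials preserving $j_3$ are those with exactly one factor $e_3$. They add up to $e_2S_1+e_1S_2$.
\end{proof}

\begin{lemma}\label{L:N}
Let $\nu\ge2$ and $J+2<2p^\nu$. On $V[J-1]^{Y_0}$ we have $N=\tilde SW$, where $\tilde S\equiv S\bmod p^2$, the matrix $W$ is invertible, and modulo $p^2$
\[
p^{2\nu+5}W^{-1}\equiv-\Pi\ \text{ if }\kappa_3=-1,\qquad p^{2\nu+5}W^{-1}\equiv0\ \text{ if }\kappa_3=-3 .
\]
Here $\Pi$ is the coordinate projection onto the vectors $[j]$ with $j_3=p^\nu-1$ in the component $y_0$.
\end{lemma}

\begin{proof}
Fix $y$ and let $l=l(y)$. Write $N_y=p^3n_{yl}(f_l+\phi)$, where $\phi\equiv0\bmod p^2$ involves only the other two indices. The operator $w:=e_lf_l$ is diagonal, with nonzero entries $w(j_l)=(j_l+1)(\kappa_l-j_l)$. Put $W_y:=e_lN_y$. Then
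\begin{equation}\label{E:Winv}
p^3n_{yl}W_y^{-1}=\sum_{i\ge0}(-\phi)^iw^{-1}(e_lw^{-1})^i ,
\end{equation}
and the sum is finite. The $i$-th term has denominators $w(a)w(a+1)\cdots w(a+i)$ with $a+i\le J-1$.

A product of $i+1$ consecutive positive integers less than $p^{\nu+1}$ has $\ord_p\le\nu+\ord_pi!$. So for $i\ge1$ the $i$-th term has $\ord_p\ge2i-2\nu-2\ord_pi!\ge2-2\nu$. The term $w^{-1}$ satisfies the same bound, except when $\kappa_l=-1$ and $j_l=p^\nu-1$, where $w=-p^{2\nu}$. Since $p^3n_{yl}$ is $p^5$ for $y=y_0$ and $p^3$ otherwise, this proves the claim about $W:=\diag(W_y)$.

Put $\tilde S_y:=N_yW_y^{-1}$. From $e_l\tilde S_y=1$ we get $\tilde S_y-S_l=(1-S_le_l)\tilde S_y$. The operator $1-S_le_l$ projects onto $j_l=0$ and kills the image of $f_l$. By (\ref{E:Winv}), $\tilde S_y-S_l$ is therefore a sum of terms with numerator $\phi^{i+1}$ and denominator $w(0)\cdots w(i)$. This denominator has $\ord_p\le2\ord_p(i+3)!\le2i$. Hence $\tilde S_y\equiv S_l\bmod p^2$.
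\end{proof}

\begin{proof}[Proof of Theorem \ref{T:toeplitz}, parts (a) and (b)]
Modulo $p^2$, the element $(\sT^{-1})_{y_0y_0}$ of $\cB$ is a finite sum of operators $S^aFe^{a'}$. So there are an integer $\beta\ge1$ and a power $P$ of $p$ such that its $(j,j')$ entry modulo $p^2$ vanishes unless all $|j_l-j_l'|\le\beta$, and depends only on
\begin{equation}\label{E:periodic}
j'-j,\qquad j\bmod P,\qquad \min(j_l,\beta)\quad(l=1,2,3).
\end{equation}
Let $H_m$ be its submatrix on the indices with $j_3=p^\nu-1$ and $j_1+j_2=m-1$, ordered by $j_1$. For large $\nu$ this does not depend on $\nu$. By Lemma \ref{L:T}, the reduction of $H_m$ modulo $\fm$ is tridiagonal, with all entries on the three diagonals equal to $1$. This gives (a).

For (b), the matrix $b'\tilde S\equiv\sT\bmod p^2$ is invertible over $\cO\langle E\rangle$, and
\[
b'N+p^{2\nu+5}E=b'\tilde SW\bigl(1+Ep^{2\nu+5}W^{-1}(b'\tilde S)^{-1}\bigr).
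\]
By Lemma \ref{L:N}, the last factor is congruent modulo $p^2$ to $1-E\,\Pi\sT^{-1}$ if $\kappa_3=-1$, and to $1$ if $\kappa_3=-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:toeplitz}, part (c)]
Let $R:=(\cO/p^2)[[x]]$ and $Q_m:=\det(1+x-H_m)\in R$. Let $\zeta\in(\cO/\fm)[[x]]$ satisfy $\zeta+\zeta^{-1}=x$, so that $\zeta(0)^2=-1$. We first prove an analogue of Widom's formula \cite{Wi} for banded Toeplitz determinants. There are $C_\pm,\Lambda_\pm\in R^*$, with $\Lambda_\pm\equiv\zeta^{\pm P}\bmod\fm$, such that
\begin{equation}\label{E:widom}
Q_{rP-1}=C_+\Lambda_+^r+C_-\Lambda_-^r\qquad\text{for all large }r .
\end{equation}

Expand the determinant by assigning a column to each row in turn, and regard columns of negative index as already used. After row $i$ has been treated, every column $\le i-\beta$ must be used, and no column $>i+\beta$ is used. Call the set of used columns in between, recorded relative to $i$, the \emph{state}. The possible choices in the next row, and their signs, depend only on the state and on that row. So each row defines a transition matrix on the finite set of states. By (\ref{E:periodic}), for $m=rP-1$ the rows repeat with period $P$, apart from a bounded number at each end which do not depend on $r$. Hence $Q_{rP-1}=\mathbf u\,\mathsf A^{r-r_0}\,\mathbf v$ for large $r$, where $\mathsf A$ is the product over one period and $\mathbf u,\mathbf v,r_0$ are fixed.

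Modulo $\fm$, the matrix $\mathsf A$ is the $P$-th power of the transition matrix of the tridiagonal row $(-1,x,-1)$. Such rows never use a column $>i+1$ by step $i$, and never use a column $<i$ afterwards. So only two states lie on a cycle: those in which the used columns are all the columns $<i$ and one of $i$, $i+1$. On these two states the characteristic polynomial is $z^2-xz+1$. Thus the characteristic polynomial of $\mathsf A$ is congruent modulo $\fm$ to $(z-\zeta^P)(z-\zeta^{-P})$ times a power of $z$. These three factors are coprime over the residue field of $R$. By Hensel's lemma, $\mathsf A$ is the direct sum of two scalars $\Lambda_\pm$ and a part which is nilpotent modulo $\fm$, hence nilpotent. This gives (\ref{E:widom}). Comparing with part (a) for two consecutive $r$ shows that $C_\pm\equiv\pm1/(\zeta-\zeta^{-1})$, so the $C_\pm$ are units.

Put $1+\xi:=(\Lambda_+/\Lambda_-)^2$ and $C:=-C_-/C_+$. Since $\xi\equiv(\zeta^4-1)^P\bmod\fm$, the element $\xi$ is a unit times $x^P$ plus a nilpotent. For $m=2p^iP-1$ with $i$ large, $Q_m$ is a unit times $(1+\xi)^{p^i}-C$, and its reduction modulo $\fm$ has order $p^iP$ at $x=0$.

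Suppose (c) fails for some $\epsilon$. For each large $i$, choose an $F$ having no zero with $0<\ord(E-1)<\epsilon$, and substitute $E=1/(1+x)$. The Weierstrass polynomial of $F$ has degree $p^iP$, and all its roots have $\ord\ge\epsilon$. Modulo $p^2$ it is therefore divisible by $x^{p^iP-c}$, with $c$ independent of $i$. As $x^P$ is nilpotent modulo $\xi$ in the way just described, there is a constant $c'$ such that
\[
(1+\xi)^{p^i}\equiv C\bmod\xi^{p^i-c'}R\qquad\text{for all large }i .
\]
Since $p^2=0$ in $R$, we have $(1+\xi)^{p^{i+1}}\equiv1\bmod\xi^{p^i}$. Comparing $i$ and $i+1$ gives $(1+\xi)^{p^i}\equiv1\bmod\xi^{p^i-c'}R$. By Weierstrass division, $R$ is free over $(\cO/p^2)[[\xi]]$ with basis $1,x,\ldots,x^{P-1}$. Hence the coefficient $\binom{p^i}{p^{i-1}}$ of $\xi^{p^{i-1}}$ vanishes in $\cO/p^2$ for large $i$. But this coefficient has $\ord_p=1$, a contradiction.
\end{proof}

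\section{Families of products of Kloosterman sums}\label{S:family}

{\bf The family.} Let $n\ge1$, and let $Y\subset\FF_p^*$ be nonempty. We consider the family (\ref{E:family}) under the assumptions
\begin{equation}\label{E:hyp}
v_l=\prod_{y\in Y}(t-y)^{n_{yl}},\quad n_{yl}\ge1,\qquad p\nmid D:=\deg g,\qquad p^3\deg v_l\le\tfrac{21}{20}D .
\end{equation}
We identify the points of $Y$ and the coefficients $g_i$ of $g$ with their Teichm\"uller lifts. Put
\[
u_l:=\prod_{y}(t-y)^{p^3n_{yl}}\in\ZZ_p[t],\qquad s_l:=\pi^2u_l .
\]
The Kloosterman sums with parameters $u_l(\lambda)$ and $v_l(\lambda)$ are equal. We use $u_l$ because $du_l/u_l$ is divisible by $p^3$.

\bigskip\noindent{\bf Spaces of functions and forms.} Enlarge $K$ to contain $\pi^{1/D}$, and let $\tau:=\pi^{1/D}t$. Define
\[
\fW:=\{|\tau|<1,\ |t-y|\ge1\text{ for all }y\in Y\},\qquad \fU:=\fW\cap\{|t|\le1\}.
\]
Functions and forms take values in $\cB$. Unless we speak of matrix entries, congruences now refer to the norm of $\cB$. The $\ord$ of a function is its infimum over the region. The $\ord$ of a form $F\,dt$ is the infimum of $\ord F+\min(0,\ord t)$. Differentiation does not lower $\ord$, and neither does taking the principal part at $y$ in the Mittag-Leffler decomposition. By (\ref{E:hyp}),
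\begin{equation}\label{E:size}
\ord s_l\ge\tfrac{19}{20}\ \text{ on }\fW,\qquad \ord s_l\ge2\ \text{ for }|t|\le1 .
\end{equation}
Let $\cB^\circ$ be the unit ball of $\cB$, let $\omega_y:=dt/(t-y)$, and put
\[
\Omega:=\bigoplus_{y\in Y}\cB^\circ\omega_y\oplus\cB^\circ[[\tau]]\,d\tau .
\]
This is the set of forms of $\ord\ge0$ on $\fW$ which extend to $|\tau|<1$ with at most simple poles at $Y$.

\bigskip\noindent{\bf The Bessel equation.} Let $\theta(x):=\exp\pi(x-x^p)$, let $\Psi(\sum c_ix^i):=\sum c_{pi}x^i$, and let $s:=\pi^2t$. We use the following results of Dwork \cite{Dw74}; see also \cite[Sections 2 and 3]{H17}. The coefficient of $x^i$ in $\theta$ has $\ord_p\ge i(p-1)/p^2$. The cokernel of $x\partial_x+\pi(x-t/x)$ has the basis $1,\pi x$ and the connection $d+\left(\begin{smallmatrix}0&s\\1&0\end{smallmatrix}\right)dt/t$. The operator $\Psi\circ\theta(x)\theta(t/x)$ induces a horizontal isomorphism $\alpha(t)$ onto the pullback by $t\mapsto t^p$, with $\alpha(0)=\left(\begin{smallmatrix}1&0\\ *&p\end{smallmatrix}\right)$. The product of $\alpha$ along the orbit of a Teichm\"uller point of degree $d$ has eigenvalues $\rho$ and $p^d/\rho$, where $\rho$ is the unit root of the Kloosterman sum. We need a sharper estimate for $\alpha$.

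\begin{lemma}\label{L:bessel}
After a constant change of basis, the connection is $d+\bigl(\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)+se'\bigr)dt/t$ with $e'\in M_2(\ZZ_p)$, and
\[
\alpha(t)=\diag(1,p)\,\fA(s),\qquad \fA(s)=1+s\fA_1+s^2\fA_2(s).
\]
Here $\fA_1\in M_2(\ZZ_p)$ has upper right entry $1$, and $\ord\fA_2\ge0$ on the disc $\ord s\ge1/2$.
\end{lemma}

\begin{proof}
Put $x_+:=\pi x$ and $x_-:=\pi t/x$, so that $x_+x_-=s$. In the cokernel, $x_+\equiv x_-$ and $x_\pm^{i+1}\equiv sx_\pm^{i-1}-ix_\pm^i$ for $i\ge1$. Let $\Xi$ be $p$ times the class of $x_+$ in the target, and let $\Xi_i$ be $p^i$ times the class of $x_\pm^i$ there. Since $p^2\pi^2t^p=s^p$,
\[
\Xi_{i+1}=s^p\,\Xi_{i-1}-p\,i\,\Xi_i\qquad(i\ge1).
\]
So the coordinates of $\Xi_i$ in the basis $1,\Xi$ lie in $\ZZ[s]$, and have $\ord\ge(i-1)p/4$ on the disc. For $i\ge1$ the first coordinate is divisible by $s^p$. If $|a-a'|=pi$, then $\Psi$ sends $x_+^ax_-^{a'}$ to $(-1)^is^{\min(a,a')}\Xi_i$. It kills all other monomials.

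Write $\theta(x)=\exp(x_++x_+^p/p)=\sum\vartheta_ax_+^a$. Dwork's bound gives $\ord\vartheta_a\ge-2a/p$. Comparison with the Artin--Hasse series gives $\vartheta_a\in\ZZ_p$ for $a<p^2$. Now expand $\theta(x)\theta(t/x)$ and $x_+\theta(x)\theta(t/x)$ in the monomials $x_+^ax_-^{a'}$, and apply $\Psi$. The monomials with $a+a'<p^2$ contribute coordinates in $\ZZ_p[s]$. Any other monomial contributes coordinates of $\ord$ at least
\[
(a+a')\Bigl(\frac14-\frac2p\Bigr)-\frac p4\ge1 .
\]
Thus $\alpha=\diag(1,p)\bigl(\fA_0+s\fA_1+s^2\fA_2\bigr)$, with $\fA_0,\fA_1$ over $\ZZ_p$ and $\fA_2$ bounded by $1$ on the disc. Modulo $s^p$, the upper right entry is $\sum_{a\ge1}\vartheta_{a-1}\vartheta_as^a=s+\cdots$. Finally $\fA_0=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ for some $c\in\ZZ_p$. Add $pc/(1-p)$ times the second basis vector to the first. This multiplies $\fA$ on both sides by integral lower unipotent matrices, leaves its upper right entry unchanged, and makes $\fA_0=1$.
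\end{proof}

\bigskip\noindent{\bf The associated complex.} For each $l$, let the Lie algebra $\mathfrak{gl}_2$ act on $V$ by
\[
A=\begin{pmatrix}a_1&a_2\\a_3&a_4\end{pmatrix}\longmapsto A^{(l)}:=a_1(\kappa_l-j_l)+a_4j_l+a_2e_l+a_3f_l .
\]
A matrix $1+A$ with $\ord A\ge19/20$ is a product of a lower unipotent, a diagonal and an upper unipotent matrix. We let it act by the corresponding product $\exp(c_3f_l)\,c_1^{\kappa_l-j_l}c_4^{j_l}\exp(c_2e_l)$. The operator $f_l^i/i!$ has integral entries, and $\ord i!\le i-1$ for $i\ge1$. So the $i$-th terms of the two exponentials have $\ord\ge7i/10$ and $\ord\ge1+i/5$. Hence the product lies in $\cB^\circ$, and
\begin{equation}\label{E:linear}
1+A\ \text{ acts as }\ 1+A^{(l)}\ \bmod\pi^{7/5}.
\end{equation}
The matrix $\diag(1,p)$, taken in every index $l$, acts by $p^{\bj}:[j]\mapsto p^{|j|}[j]$.

If $\kappa\in\ZZ^n_{\ge0}$, the $[j]$ with $j\le\kappa$ span a stable subspace. It is the representation $\mathrm{Sym}^\kappa:=\bigotimes_l\mathrm{Sym}^{\kappa_l}$, in which $[j]$ is the usual monomial divided by $\prod j_l!$.

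Let $\gamma\equiv\pi\bmod\pi^2$ be a zero of $\sum_iz^{p^i}/p^i$, and let $\gamma_i:=\sum_{a\le i}\gamma^{p^a}/p^a$. With $\mathrm{AH}$ the Artin--Hasse series, put
\[
\hat g:=\sum_{i\ge0}\gamma_i\,g(t^{p^i}),\qquad \Theta:=\prod_i\mathrm{AH}(\gamma g_it^i)\in\cO[[\tau]]^* .
\]
These represent $\chi$ in the usual way. In particular $d\Theta/\Theta=d(\hat g(t)-\hat g(t^p))$ and $\Theta(y)=\psi(g(y))$. From $\ord_p\gamma_i=p^{i+1}/(p-1)-i-1$ we get $d\hat g\equiv\gamma\,dg\bmod p$ on $\fW$. Define
\[
\nabla^0:=d+d\hat g,\qquad \nabla:=\nabla^0+\sum_l\bigl(f_l+s_le'^{(l)}\bigr)\frac{du_l}{u_l}.
\]
Both $\nabla$ and $p^{-\bj}\nabla p^{\bj}$ are congruent to $\nabla^0$ modulo $p$. The residue of $\nabla$ at $y$ is $N_y:=p^3\sum_ln_{yl}f_l$. A superscript $0$ will always denote the corresponding object for the scalar connection $\nabla^0$.

\subsection{Computing cohomology}

Let $\mathcal E$ be the set of forms $\omega_y$, for $y\in Y$, and $\tau^idt/t$, for $1\le i<D$.

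\begin{lemma}\label{L:red}
Every $\eta\in\Omega$ is uniquely of the form $\red(\eta)+\nabla F(\eta)$, with $\red(\eta)$ a $\cB^\circ$-linear combination of $\mathcal E$ and $F(\eta)\in\cB^\circ[[\tau]]$. The same holds for $\nabla^0$, and $\red\equiv\red^0$, $F\equiv F^0\bmod p$.
\end{lemma}

\begin{proof}
By completeness it suffices to work modulo $\fm$. There $\nabla=d+c\tau^Ddt/t$ with $c$ a nonzero scalar. For $F=\sum F_i\tau^i$ and $i\ge0$, the coefficient of $\tau^{i+D}dt/t$ in $\nabla F$ is $cF_i+(i+D)F_{i+D}$. Since $p\nmid D$, the map $(F_i)\mapsto((i+D)F_{i+D})$ has $p$-th power zero. So these coefficients can be prescribed arbitrarily, and they determine $F$. The congruences follow from uniqueness.
\end{proof}

\subsection{Frobenius}

Let $\sigma$ be either the lift $\sigma_\infty:t\mapsto t^p$, considered on $\fW$, or the lift $\sigma_y:t-y\mapsto(t-y)^p$, considered on the union of $\fU$ and the residue disc of $y$. Then $\sigma^*u_l/u_l^p$ is the $p^3$-th power of a function congruent to $1$ modulo $p$. So its logarithm $\ell_l$ is divisible by $p^4$. Parallel transport for the Bessel equation, from $\sigma^*u_l$ to $u_l^p$, is given by
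\[
\Gamma_l:=\sum_{i\ge0}\frac{\ell_l^i}{i!}\,\mathfrak n_i(\pi^2u_l^p),
\]
where $\mathfrak n_i(s)$, the matrix of $(t\partial_t)^i$, is an integral polynomial of degree at most $i$. Since $\ord_p(\pi^2u_l^p)\ge-2$, we have $\Gamma_l\equiv1\bmod p^2$. The Frobenius structure for $\sigma$ is $\varphi_\sigma:=\Phi_\sigma\,p^{-\bj}\sigma^*$, where
\[
\Phi_\sigma:=\Theta^{-1}\exp\bigl(\hat g(\sigma t)-\hat g(t^p)\bigr)\prod_l\fA(s_l)^{-1}\diag(1,p)^{-1}\Gamma_l\diag(1,p),
\]
and the $l$-th factor acts in the $l$-th index. By Lemma \ref{L:bessel}, (\ref{E:size}) and (\ref{E:linear}),
\begin{equation}\label{E:Phi}
\Phi_\sigma\equiv\Theta^{-1}\Bigl(1-\sum_ls_l\fA_1^{(l)}\Bigr)\bmod\pi^{7/5},\qquad
\Phi_{\sigma_y}(y)=\psi(-g(y))\exp\Bigl(\sum_lc_{yl}f_l\Bigr),
\end{equation}
with $c_{yl}\in p^3\ZZ_p$. The level-lowering part of $\fA_1^{(l)}$ is $e_l$.

Write $\varphi:=\varphi_{\sigma_\infty}$. Taylor's formula gives the standard homotopy on $\fU$:
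\begin{equation}\label{E:homotopy}
\varphi_{\sigma_y}(F\,dt)-\varphi(F\,dt)=\nabla\sum_{i\ge1}\frac{(\sigma_yt-t^p)^i}{i!}\,\varphi\bigl(\nabla_{\partial_t}^{i-1}F\bigr).
\end{equation}
On $\mathrm{Sym}^\kappa$ this is an identity for an ordinary overconvergent $F$-isocrystal. It extends to all $\kappa\in\ZZ_p^n$ because each matrix entry is continuous in $\kappa$.

Let $\Delta^0$ be the diagonal matrix indexed by $\mathcal E$ with entry $1$ at $\omega_y$ and $\pi^{(p-1)i/D}$ at $\tau^idt/t$. Let $\Delta:=\Delta^0p^{\bj}$, a compact operator on $V^{\mathcal E}$.

\begin{theorem}\label{T:frob}
There are an $\mathcal E\times\mathcal E$ matrix $M$ and row vectors $\Lambda_y$, $y\in Y$, over $\cB^\circ$, with scalar analogues $M^0\in GL_{\mathcal E}(\cO)$ and $\Lambda_y^0$, having the following properties.
\begin{enumerate}
\item[(a)] For $x\in V^{\mathcal E}$, the $\omega_y$-coordinate of $Mx$ is $\psi(-g(y))x_y-N_y\Lambda_yx$. That of $M^0x$ is $\psi(-g(y))x_y$.
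\item[(b)] For $\eta\in\mathcal E$, modulo $\pi^{7/5}$,
\[
M\eta\equiv M^0\eta-\sum_l\red^0(s_lM^0\eta)\,\fA_1^{(l)},\qquad
\Lambda_y\eta\equiv\Lambda^0_y\eta-\sum_lF^0(s_lM^0\eta)(y)\,\fA_1^{(l)} .
\]
In particular $M\equiv M^0\bmod\pi^{7/10}$, and $M$ is invertible over $\cB^\circ$.
\item[(c)] $L_\kappa(T)=\det(1-T\Delta M^{-1})$. In particular $L_\kappa$ is entire.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\eta\in\mathcal E$ put $\xi:=p^{-1}\varphi(\Delta\eta)$. This form has $\ord\ge0$ on $\fW$. By (\ref{E:homotopy}),
\[
p^{-1}\varphi_{\sigma_y}(\Delta\eta)=\xi+\nabla h_y\quad\text{on }\fU .
\]
Here $\ord h_y\ge0$, because $(\sigma_yt-t^p)^i/i!$ is divisible by $p$ and $p^{-\bj}\nabla p^{\bj}$ is integral. Let $h$ be the sum over $y$ of the principal part of $h_y$ at $y$, and put $\eta^*:=\xi+\nabla h$. Then
\[
\eta^*=p^{-1}\varphi_{\sigma_y}(\Delta\eta)+\nabla(h-h_y),
\]
and $h-h_y$ is holomorphic on the residue disc of $y$. Hence $\eta^*\in\Omega$. Define
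\[
M\eta:=\red(\eta^*),\qquad \Lambda_y\eta:=\bigl(F(\eta^*)+h_y-h\bigr)(y).
\]
The same construction with $\nabla^0$ defines $M^0$ and $\Lambda^0_y$.

\emph{Part (a).} Taking residues at $y$ shows that the $\omega_y$-coordinate of $Mx$ is $\Phi_{\sigma_y}(y)x_y-N_y\Lambda_yx$. To remove the exponential in (\ref{E:Phi}), let $C$ be diagonal, with entry $C_y:=\exp(\frac p{p-1}\sum_lc_{yl}f_l)$ at $\omega_y$ and $1$ elsewhere. Replace $M$ by $C^{-1}Mp^{-\bj}Cp^{\bj}$, and $\Lambda_y$ by $C_y^{-1}\Lambda_yp^{-\bj}Cp^{\bj}$. Since $C_y$ commutes with $N_y$, we obtain (a). This replacement changes nothing modulo $p$, and it only conjugates $\Delta M^{-1}$. So it may be ignored in (b) and (c).

\emph{Part (b).} Congruences are modulo $\pi^{7/5}$. On $\fU$ we have $\ord s_l\fA_1^{(l)}\ge7/4$, so $h_y\equiv h_y^0$ and $h\equiv h^0$. By (\ref{E:Phi}),
\[
\eta^*\equiv\eta^{*0}-\sum_ls_l\xi^0\fA_1^{(l)} .
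\]
Write $\xi^0=M^0\eta+\nabla^0F_1$, where $F_1:=F^0(\eta^{*0})-h^0$. Since $ds_l\equiv0\bmod p$, we have $s_l\xi^0\equiv s_lM^0\eta+\nabla^0(s_lF_1)\bmod p$. The function $s_lF_1$ has $\ord\ge2$ on $\fU$. So its principal parts have $\ord\ge2$, and what remains is a series in $\cO[[\tau]]$ whose values on $Y$ have $\ord\ge2$. Therefore the term $\nabla^0(s_lF_1)\fA_1^{(l)}$ affects neither $\red(\eta^*)$ nor $F(\eta^*)(y)$ modulo $\pi^{7/5}$. Lemma \ref{L:red} now gives the two congruences.

\emph{Part (c).} First let $\kappa\in\ZZ_{\ge0}^n$. On $\mathrm{Sym}^\kappa$, the pair $(\nabla,\varphi)$ is an overconvergent $F$-isocrystal on $X$. Let $L(\mathrm{Sym}^\kappa,T)$ be the part of the product $L_\kappa(T)$ with $j\le\kappa$. The Monsky--Washnitzer cohomology groups $H^0$ and $H^1$ are finite dimensional and separated \cite{Cr}. By the trace formula \cite{EL} and duality \cite{Cr},
\[
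L(\mathrm{Sym}^\kappa,T)=\det(1-pT\varphi^{-1}\mid H^1)\big/\det(1-pT\varphi^{-1}\mid H^0).
\]
Rational forms with poles in $Y\cup\{\infty\}$ are dense among the overconvergent forms. Their poles of order $>1$ at $y$ can be removed modulo $\nabla$, since $N_y$ is nilpotent on $\mathrm{Sym}^\kappa$. By Lemma \ref{L:red}, the map $(\mathrm{Sym}^\kappa)^{\mathcal E}\to H^1$ is therefore surjective.

The Kloosterman sheaf is tame at $0$ and has breaks $1/2$ at $\infty$ \cite{Ka}. So the $\ell$-adic sheaf with $L$-function $L(\mathrm{Sym}^\kappa,T)$ is tame at $Y$, and all its breaks at $\infty$ equal $D$. By the Grothendieck--Ogg--Shafarevich formula, this $L$-function is a polynomial of degree $(|Y|+D-1)\dim\mathrm{Sym}^\kappa$. That number is $\dim H^1-\dim H^0$. Hence the surjection is an isomorphism, and $H^0=0$. By construction $M\Delta^{-1}$ is the matrix of $\varphi/p$ on $H^1$, so
\[
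L(\mathrm{Sym}^\kappa,T)=\det\bigl(1-T\Delta M^{-1}\mid(\mathrm{Sym}^\kappa)^{\mathcal E}\bigr).
\]

For $\kappa=0$ the left side is $\prod_y(1-\psi(g(y))T)$ times the $L$-function of $\chi$ on $\mathbb A^1$. By Weil, the leading coefficient of the latter is an element of $\ZZ[\zeta_p]$ whose product with its complex conjugate is $p^{D-1}$. Its $\ord_p$ is thus $(D-1)/2=\ord_p\det\Delta^0$. So $\det M^0$ is a unit, as asserted.

On $V/\mathrm{Sym}^\kappa$ the operator $\Delta$ is divisible by $p^{\min\kappa_l}$. So both sides of (c) are congruent to $L(\mathrm{Sym}^\kappa,T)$ modulo $p^{\min\kappa_l}$. The matrix $M$ is norm-continuous in $\kappa$, and so the coefficients of both sides are continuous in $\kappa$. Approximating an arbitrary $\kappa\in\ZZ_p^n$ by large positive integers proves (c).
\end{proof}

\subsection{$L$-functions of the family}

Let $n=3$, and recall the data of Section \ref{S:toeplitz}. Choose $Y'\subset\FF_p^*\setminus Y_0$ with $26$ elements, and let $Y:=Y_0\cup Y'$. This is possible because $p\ge41$.

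\begin{lemma}\label{L:choice}
There are $g,v_1,v_2,v_3$ satisfying (\ref{E:hyp}) such that:
\begin{enumerate}
\item[(a)] $g=0$ on $Y_0$ and $g=1$ on $Y'$;
\item[(b)] for $y\in Y_0$, the multiplicities $n_{yl}$ are those of (\ref{E:mult});
\item[(c)] if $Q_l\in\FF_p[t]$ is the quotient in the division of $v_l^{p^3}$ by $g'$, then for $y\in Y_0$,
\[
\sum_lQ_l(y)e_l=q_{l(y)},\qquad \sum_lQ_l'(y)e_l=a_y^{-1}e_{l(y)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be monic of degree $13$, with distinct roots in $\FF_p\setminus Y_0$. Integrate $t^{p^8}B$ term by term, and add a polynomial of degree $<38$ to arrange (a). This defines $g$, with $D=p^8+14$.

Fix $l$. Condition (c) prescribes $Q_l$ and $Q_l'$, hence $Q_lB$ and $(Q_lB)'$, at the $12$ points of $Y_0$. Choose $R$ of degree $\le12$ such that $R'$ takes the prescribed values of $-(Q_lB)'$ on $Y_0$. Choose $A$ monic of degree $25$ such that $A-R$ vanishes at the roots of $B$ and takes the prescribed values of $Q_lB$ on $Y_0$. Then $A(t^{p^3})-R$ is divisible by $B$. Since $A(t^{p^3})$ has zero derivative, the quotient has the prescribed values and derivatives on $Y_0$.

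This quotient equals $Q_l$ whenever $v_l=t^{p^5}A+(\text{terms of degree}<p^5)$. Indeed, the low order terms of $v_l$ and of $g'$ change $v_l^{p^3}/g'$ by a function vanishing at $\infty$. By Newton's identities, $v_l$ has this shape if $\sum_yn_{yl}=p^5+25$ and the power sums $\sum_yn_{yl}y^i$, $1\le i\le25$, take certain values in $\FF_p$. Modulo $p$, these are $26$ linear equations for the $n_{yl}$ with $y\in Y'$, and their matrix is a Vandermonde matrix. Solve them with $1\le n_{yl}\le p$. The total degree is then less than $p^5$, and we add a multiple of $p$ to one of these $n_{yl}$ to reach $p^5+25$.
\end{proof}

We fix this family for the rest of the section.

\begin{theorem}\label{T:near}
Let $\kappa\in\ZZ_p^3$. For each $J\ge1$ there is a map $b_J(Z):V[J]^{Y_0}\to V[J-1]^{Y_0}$, whose matrix entries are analytic of $\ord\ge-5/4$ on the disc $|Z-1|\le|p|$, with the following properties.
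\begin{enumerate}
\item[(a)] For $Z\ne1$ in this disc, $L_\kappa(p^{-J}Z)=0$ if and only if $\det\bigl(\pi b_J(Z)N-(Z-1)\bigr)=0$.
\item[(b)] There is a matrix $b$ over $\cB$, homogeneous of degree $-1$, whose restriction to level $J$ is $b_J(1)$ for every $J$.
\item[(c)] The matrix entries of $b$ are congruent to those of $\bar b$ modulo $\fm$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part (a).} Write $p^{-J}\Delta=\Delta_+\Delta_-^{-1}$. Here $\Delta_+$ retains the diagonal entries of positive $\ord$, $\Delta_-$ retains the inverses of the others, and all remaining diagonal entries are $1$. By Theorem \ref{T:frob}(c), $L_\kappa(p^{-J}Z)=0$ if and only if the system
\begin{equation}\label{E:system}
M\Delta_-x-Z\Delta_+x=0
\end{equation}
has a nonzero solution $x\in V^{\mathcal E}$. By Theorem \ref{T:frob}(a), its equation at $\omega_y$ in level $J$ reads
\begin{equation}\label{E:row}
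\bigl(\psi(-g(y))-Z\bigr)x_{y,J}-N_y(\Lambda_y\Delta_-x)_{J-1}=0 .
\end{equation}
For $y\in Y'$ we divide this equation by $\pi$. The coefficient of $x_{y,J}$ becomes a unit, and the other term is still divisible by $p$. For $y\in Y_0$ we call the equation (\ref{E:row}) and the unknown $x_{y,J}$ \emph{resonant}.

Delete the resonant equations and unknowns. Modulo $\fm$, the remaining operator preserves levels. It is $-1$ in levels $<J$, and $M^0$ in levels $>J$. In level $J$ it is block triangular. Its diagonal blocks there are the units just mentioned and the block of $M^0$ on the forms $\tau^idt/t$, which is invertible by Theorem \ref{T:frob}(a). So the remaining operator has an integral inverse, analytic in $(Z-1)/p$.

Given the resonant unknowns $\mathbf r\in V[J]^{Y_0}$, the nonresonant equations therefore determine $x$, with $\ord x\ge\ord\mathbf r$. Define
\[
\pi b_J(Z)\mathbf r:=-\bigl((\Lambda_y\Delta_-x)_{J-1}\bigr)_{y\in Y_0}.
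\]
The operator $\pi b_J(Z)$ has norm at most $1$, which gives the bound on the entries. The resonant equations become $(1-Z+\pi Nb_J(Z))\mathbf r=0$. Since $Nb_J$ and $b_JN$ have the same nonzero eigenvalues, (a) follows.

\emph{Part (b).} Let $Z=1$. Solve the nonresonant equations by a geometric series in $M-M^0$. Then expand $M-M^0$ and $\Lambda_y$ in homogeneous components. Every other operator involved preserves levels, and acts on each level by a scalar matrix depending only on the difference between that level and $J$. So $b_J(1)$ is given by a series, independent of $J$, of products of scalar matrices and homogeneous elements of $\cB$. The series converges in norm, because each factor coming from $M-M^0$ has $\ord\ge7/10$, even in the rows divided by $\pi$.

\emph{Part (c).} Let $Z=1$ and $\mathbf r=\omega_{y'}\mathbf v$, with $y'\in Y_0$ and $\mathbf v\in V[J]$ of norm one. Modulo $\pi^{7/10}$, the vector $x$ agrees with the solution $x^0$ obtained by using $M^0$ in place of $M$. This $x^0$ is concentrated in level $J$, where $\Delta_-=1$, and it also satisfies the resonant equations for $M^0$. Thus $M^0x^0=\Delta_+x^0=\tilde\omega\,\mathbf v$, where
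\[
\tilde\omega=\omega_{y'}+\sum_{i=1}^{D-1}c_i\,\pi^{(p-1)i/D}\tau^i\,\frac{dt}t,\qquad c_i\in\cO .
\]
Let $x'$ be the component of $x$ of level $J-1$. In that level $\Delta_+=1$, and $\Delta_-$ is $\Delta':=p(\Delta^0)^{-1}$, whose entries lie in $\fm$. Theorem \ref{T:frob}(b) gives, modulo $\pi^{7/5}$,
\begin{align}
x'&\equiv M^0\Delta'x'-\sum_l\red^0(s_l\tilde\omega)\,e_l\mathbf v,\label{E:low}\\
(\pi b\,\mathbf r)_y&\equiv-\Lambda^0_y\Delta'x'+\sum_lF^0(s_l\tilde\omega)(y)\,e_l\mathbf v.\label{E:b}
\end{align}
We claim that
\begin{equation}\label{E:claim}
\ord\Delta'\red^0(s_l\tilde\omega)>1,\qquad
\frac{F^0(s_l\tilde\omega)(y)}{\pi}\equiv\left.\frac{Q_l(t)-Q_l(y')}{t-y'}\right|_{t=y}\bmod\fm .
\end{equation}

The terms of $\tilde\omega$ with $i>D/20$ contribute to $s_l\tilde\omega$ a form of $\ord>1$, so they may be dropped. What is left is $\pi^2w\,dt/t$, where $w\in t\cO[t]$ has degree at most $11D/10$, and $w\equiv tu_l/(t-y')\bmod\fm\cO[t]$. Divide: $w=Q\cdot tg'+R$, with $Q\in\cO[t]$ of degree at most $D/10$, and $R\in t\cO[t]$ of degree $<D$. Then
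\[
\pi^2w\frac{dt}t\equiv\nabla^0\Bigl(\frac{\pi^2}\gamma Q\Bigr)+\Bigl(\pi^2R-\frac{\pi^2}\gamma tQ'\Bigr)\frac{dt}t\bmod p ,
\]
and the right side is a decomposition as in Lemma \ref{L:red}. On $\fW$ we have $\ord\pi^2R>1$. The term with $Q'$ has $\ord\ge9/10$ and involves only the forms $\tau^idt/t$ with $i\le D/10$, on which $\ord\Delta'\ge9(p-1)/10$. This gives the first claim. The reduction of $Q$ is the polynomial part of $u_l/((t-y')g')$, which is $(Q_l(t)-Q_l(y'))/(t-y')$. This gives the second.

Apply $\Delta'$ to (\ref{E:low}). Since $\ord e_l=1/4$ and $\ord\Delta'>0$, the first claim gives $\ord\Delta'x'>5/4$. A vector of level $J-1$ with $\ord>5/4$ contributes only elements of $\pi\fm$ to the matrix entries of $\pi b$. So (\ref{E:b}) and (\ref{E:claim}) give, on matrix entries modulo $\fm$,
\[
b_{yy'}\equiv\sum_l\frac{Q_l(y)-Q_l(y')}{y-y'}\,e_l\quad(y\ne y'),\qquad b_{yy}\equiv\sum_lQ_l'(y)\,e_l .
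\]
By Lemma \ref{L:choice}(c), this is the matrix (\ref{E:bbar}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:explicit}]
Put $Z=1-\pi p^{2\nu+5}E$ and $T=p^{-J}Z$. Consider the factor $L_\kappa(p^{|\varepsilon|}T)$ of (\ref{E:koszul}), where $\kappa=-\mathbf 1-2\varepsilon$. Apply Theorem \ref{T:near} at level $J-|\varepsilon|$. The zeros of this factor with $0<|E|\le1$ are those of
\[
\det\bigl(b_{J-|\varepsilon|}(Z)N+p^{2\nu+5}E\bigr).
\]
The bound on the entries shows that $b_{J-|\varepsilon|}(Z)\equiv b\bmod p^2$ over $\cO\langle E\rangle$. So Theorem \ref{T:toeplitz} applies, with $m-|\varepsilon|$ in place of $m$.

If $\varepsilon_3=1$, the factor has no zeros on the punctured disc. If $\varepsilon_3=0$, Weierstrass preparation shows that its zeros $E$ are units, and that the residues of $1/E$ are exactly the nonzero roots of $U_{m-|\varepsilon|}$. The factors with $|\varepsilon|=0,2$ are in the numerator of (\ref{E:koszul}), and those with $|\varepsilon|=1$ are in the denominator. The recurrence $U_m=(z-1)U_{m-1}-U_{m-2}$ shows that consecutive $U_m$ are coprime. Hence there is no cancellation on the punctured disc.
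\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Since $\QQ_p(\pi)=\QQ_p(\zeta_p)$, the numbers $T$ and $E$ in Theorem \ref{T:explicit} generate the same field over $\QQ_p(\zeta_p)$. Every $z\in\overline\FF_p\setminus\FF_p$ has the form $1+\zeta+\zeta^{-1}$ with $\zeta^2\ne1$. It is a root of $U_m$ whenever $\zeta^{m+1}=1$. By Theorem \ref{T:explicit}, the fields generated by the zeros and by the poles both have residue field $\overline\FF_p$. They are algebraic over $\QQ_p$, so (a) follows from Hensel's lemma.

Let $\epsilon>0$. Apply Theorem \ref{T:toeplitz}(c) to $\kappa=(-1,-1,-1)$. For suitable $m$, the corresponding factor of (\ref{E:koszul}) has a zero with $0<\ord(E-1)<\epsilon$. We have just seen that this zero is not cancelled. In the same way $\kappa=(-3,-1,-1)$, with $m-1$ in place of $m$, gives a pole with $0<\ord(E-1)<\epsilon$. So neither field is discretely valued, which is (b).
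\end{proof}

\section{Other families}\label{S:other}

\subsection{Symmetric powers}

The proof shows that the entire function $L_{(-1,-1,-1)}(T)$, an infinite symmetric power $L$-function of the kind studied in \cite{H17}, also violates the $p$-adic Riemann hypothesis. This has a consequence for the classical $L$-functions.

\begin{corollary}
For the family of Theorem \ref{T:main}, the zeros of the polynomials $L(\mathrm{Sym}^\kappa,T)$, $\kappa\in\ZZ_{\ge0}^3$, have unbounded degree over $\QQ_p$, and hence over $\QQ$.
\end{corollary}

\begin{proof}
Otherwise they all lie in one finite extension of $\QQ_p$, since $\QQ_p$ has only finitely many extensions of bounded degree. Take $\kappa=(p^i-1)\mathbf 1$ and let $i\to\infty$. By the proof of Theorem \ref{T:frob}(c), the polynomials converge coefficientwise to $L_{-\mathbf 1}$. Their Newton polygons lie on or above that of $\det(1-T\Delta)$, so the convergence is uniform on bounded discs. Every zero of $L_{-\mathbf 1}$ is then a limit of their zeros, and so lies in the same finite extension. This is a contradiction.
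\end{proof}

\subsection{One Kloosterman factor}

For $n=1$ each level of $V$ is one-dimensional. The conclusion is then the opposite one, by the familiar argument that the Newton polygon touches its lower bound periodically (compare \cite{DWX}).

\begin{theorem}
Let $n=1$ and assume (\ref{E:hyp}). There is a finite extension of $\QQ_p$ which contains the zeros and poles of $L_{\rm unit}(k,G,T)$ for all integers $k$ prime to $p$.
\end{theorem}

\begin{proof}
We have $L_{\rm unit}(k,G,T)=L_k(T)/L_{k-2}(pT)$, where $L_\kappa$ is formed with $-kg$ in place of $g$. Let $r:=|Y|+D-1$. The $r$ diagonal entries of $\Delta$ in level $J$ have $\ord_p$ in $[J,J+1)$. By Theorem \ref{T:frob}(b), the principal minor of $M^{-1}$ on the levels $<J$ is a unit. So the Newton polygon of $L_\kappa$ lies on or above that of $\det(1-T\Delta)$, and passes through its vertex at abscissa $rJ$ for every $J$. Hence $L_\kappa$ has at most $r$ zeros of any given absolute value. Its coefficients lie in $\QQ_p(\zeta_p)$, so every zero has degree at most $r$ over that field. There are only finitely many such extensions.
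\end{proof}

\end{document}
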